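\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\begin{document}
\title[Few Bound States and Absolute Continuity]{Few Bound States and Absolute Continuity:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Damanik, Killip, and Simon that the essential
spectrum of a Schr\"odinger operator on the line with finitely many bound states is purely
absolutely continuous, of multiplicity two. (In the continuum, the hypothesis is imposed
on both $V$ and $-V$.)

One application of Plancherel's theorem replaces the capacity estimates, Hausdorff
measures, and subordinacy theory of the original argument. The half-line results of
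Damanik and Killip are not assumed.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is a theorem of Damanik, Killip, and Simon \cite{dks}: a potential on the line
cannot embed singular spectrum in the free spectrum unless it, or its negative, produces
infinitely many bound states.

The operators in question are
$$
[h_V\psi](n)=\psi(n+1)+\psi(n-1)+V(n)\psi(n)
\qquad\text{and}\qquad
H_V\psi=-\psi''+V\psi,
$$
acting in $\ell^2(\Z)$ and $L^2(\R)$, with $V$ real. Having finitely many bound states
means that the spectral projection onto the complement of $[-2,2]$, respectively of
$[0,\infty)$, has finite rank. We will prove the following, which are Theorems~2 and~3
of \cite{dks}.

\begin{theorem}\label{T:disc}
Let $h_V$ have finitely many bound states. Then its spectrum on $[-2,2]$ is purely
absolutely continuous, with multiplicity two almost everywhere on this interval.
\end{theorem}

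\begin{theorem}\label{T:cont}
Let $V\in L^1_{\mathrm{loc}}(\R)$, and let $H_V$ and $H_{-V}$ have finitely many bound
states. Then the spectrum of each on $[0,\infty)$ is purely absolutely continuous, with
multiplicity two almost everywhere on this interval.
\end{theorem}

\noindent\textit{Remark.} In \cite{dks}, the continuum potential is uniformly locally
square-integrable. For general $V\in L^1_{\mathrm{loc}}$, one may take any self-adjoint
realizations $H_{\pm V}$; the proof shows that they are unique. The hypothesis of
Theorem~\ref{T:disc} is also symmetric in $\pm V$, since $h_{-V}$ is unitarily equivalent
to $-h_V$. The other results of \cite{dks}, an example with infinitely many bound states
and rigidity theorems for ground states, are independent of these two and will not be
discussed.

\medskip

The proof in \cite{dks} rests on two half-line results of Damanik and Killip \cite{dk}.
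The first is a power-law bound on solutions. The second, which uses a capacitary maximal
inequality of Salem--Zygmund type, says that solutions are bounded outside a set of
energies of Hausdorff dimension zero. By subordinacy theory \cite{gp}, that set carries the
singular spectrum. By power-law subordinacy \cite{jl}, in the whole-line form of
\cite{dkl}, the first result prevents it from carrying any.

We keep the power-law bound and dispense with the subsequent steps. In suitable
coordinates, a solution with momentum $k$ obeys
$$
Y'=We^{-2ikx}\,\overline Y+\text{small terms},\qquad \int_x^\infty W^2\lesssim x^{-1},
$$
and the power-law bound reads $|Y|\lesssim x^{3/8}$. We insert this bound back into the
equation. Plancherel's theorem then shows that $Y(2x)-Y(x)$ has norm $O(x^{3/8-1/2})$ in
$L^2(dk)$, which is summable over dyadic $x$. As a result, the spectral measure is locally
dominated by an integrable function. This step, Proposition~\ref{P:main}, is the new
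ingredient.

The closest precedent is Simon's alternative \cite{s} to part of the half-line proof, which
extends a method of Golinskii and Ibragimov \cite{gi}. The idea of balancing a pointwise
bound against the $\ell^2$ tail of the coefficients comes from that method. It relies,
however, on the Szeg\H{o} theory of orthogonal polynomials on the unit circle. By
estimating solutions directly, we avoid that theory and treat the whole line, discrete and
continuum, with one argument.

The remaining ingredients are known in substance, and we include their proofs.
Lemmas~\ref{L:riccati} and~\ref{L:point} are versions of estimates in \cite{dk}, where the
analogues of our $S$ and $W$ arise as Verblunsky coefficients. Lemma~\ref{L:first} is a
Pr\"ufer transformation. Integration by parts against a tail of the Fourier integral is a
device from \cite{kls}. Lemma~\ref{L:weyl} is a variant of the criterion of Carmona
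\cite{c} and Last--Simon \cite[Theorem~3.7]{ls}. We quote only textbook material: Sturm
oscillation theory, Weyl's theory of $m$-functions, and the stability of absolutely
continuous spectrum under finite-rank perturbations.

Section~\ref{S:2} derives the equation for $Y$, and Section~\ref{S:3} estimates its
solutions. Theorems~\ref{T:disc} and~\ref{T:cont} are deduced in Section~\ref{S:4}. We
write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ for $f\lesssim g\lesssim f$.

\section{Reduction to a First-Order Equation}\label{S:2}

From now on, $V$ obeys the hypothesis of Theorem~\ref{T:disc} or~\ref{T:cont}. By the
\emph{edge} we mean the energy $0$ in the continuum and the energy $2$ in the discrete
case. The hypothesis enters only through Sturm's theorem (\cite[Chapter~4]{t1},
\cite[Section~14]{w}): if there are finitely many bound states, then every nontrivial real
solution at the edge is eventually strictly positive or strictly negative.

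Choose such solutions, $u$ for $V$ and $v$ for $-V$. After changing their signs and moving
the origin to the right, we may assume that both are positive for $x\ge0$. Unless stated
otherwise, a sequence $f_n$ is identified with the step function $f_{\lfloor x\rfloor}$.

\begin{lemma}\label{L:riccati}
There are real functions $S$ and $W$ on the right half-line with
\begin{equation}\label{E:V}
V=W'+2SW,\quad\text{resp.}\quad V(n+1)=W_{n+1}-W_n+S_{n+1}(W_n+W_{n+1}),
\end{equation}
such that for $x\ge1$,
\begin{equation}\label{E:W}
\int_x^\infty (S^2+W^2)\,dt\lesssim \frac1x,
\qquad
\int_1^x tW^2\,dt\le \tfrac14\log x+C.
\end{equation}
In the discrete case, $|W_n|<1$. Moreover, no nontrivial solution at the edge is
square-integrable near $+\infty$.
\end{lemma}

\begin{proof}
In the continuum, write $u'/u=S+W$ and $v'/v=S-W$. Then
$(S\pm W)'+(S\pm W)^2=\pm V$. Subtracting these equations gives \eqref{E:V}, and adding
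them gives
$$
-S'=S^2+W^2.
$$
Hence $y=\exp\int_0^x S$ obeys $y''=-W^2y\le0$. A positive concave function on
$[0,\infty)$ has $0\le y'\le y/x$, so $0\le S\le 1/x$. The first bound in \eqref{E:W}
follows. For the second, integrate
$$
xW^2=-(xS)'+S-xS^2\le -(xS)'+\frac1{4x}.
$$

In the discrete case, define $S_n>-1$ and $W_n\in(-1,1)$ by
$$
\frac{u(n+1)}{u(n)}=(1+S_n)(1-W_n),\qquad \frac{v(n+1)}{v(n)}=(1+S_n)(1+W_n).
$$
The equations for $u$ and $v$ at the site $n+1$ become
$$
(1+S_{n+1})(1\mp W_{n+1})+\frac1{(1+S_n)(1\mp W_n)}=2\mp V(n+1).
$$
Their sum gives
\begin{equation}\label{E:ger}
(1+S_n)(1-S_{n+1})=(1-W_n^2)^{-1}\ge 1+W_n^2,
\end{equation}
and their difference then gives \eqref{E:V}. By \eqref{E:ger}, the positive sequence
$y_n=\prod_{0\le j<n}(1+S_j)$ obeys $y_n+y_{n+2}\le 2y_{n+1}$, so $0\le S_n\le 1/n$ as
before. Expanding \eqref{E:ger}, we see that $S_n$ is nonincreasing and
$$
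S_n-S_{n+1}\ge S_nS_{n+1}+W_n^2\ge S_{n+1}^2+W_n^2 .
$$
This yields the first bound in \eqref{E:W}. For the second, sum
$$
nW_n^2\le nS_n-nS_{n+1}-nS_{n+1}^2\le nS_n-(n+1)S_{n+1}+\frac1{4n}.
$$

Finally, $S\ge0$, $W\in L^2$, and $|W|\le tW^2+\frac1{4t}$. So in both cases
$$
\log u(x)\ge-\int_1^x|W|\,dt-C\ge-\tfrac12\log x-C',
$$
and $u$ is not square-integrable. Any nontrivial real solution at the edge could have been
chosen as $u$.
\end{proof}

The following notation lets us treat the two cases together:
$$
\begin{array}{llll}
E=k^2, & k>0, & D\psi=\psi', & \omega(x)=e^{-2ikx};\\[1mm]
E=2\cos k,\ & 0<k<\pi,\ & D\psi(n)=-\psi(n+1),\ & \omega(x)=e^{-ik(2\lfloor x\rfloor+1)}.
\end{array}
$$
Fix a compact interval $K$ of such $k$ and real initial data $(\psi(0),D\psi(0))\ne(0,0)$.
Let $\psi$ be the corresponding solution at energy $E$, and put
$$
\phi=D\psi-W\psi,\qquad R=(\psi^2+\phi^2)^{1/2}.
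$$
All constants below are uniform in $k\in K$.

\begin{lemma}\label{L:first}
There are an integer $x_0\ge1$ and a nowhere vanishing function $Y(x,k)$ on
$[x_0,\infty)\times K$, continuous and locally absolutely continuous in $x$, such that
$|Y|\asymp R$ at the integers and
\begin{equation}\label{E:Y}
Y'=W\omega\,\overline Y+O(q|Y|).
\end{equation}
Here $q\ge0$ does not depend on $k$, and $\int_x^\infty q\,dt\lesssim 1/x$.
\end{lemma}

\begin{proof}
In the continuum, \eqref{E:V} gives $\psi'=W\psi+\phi$ and
$\phi'=(2SW-W^2-k^2)\psi-W\phi$. Thus $Z=k\psi-i\phi$ obeys $|Z|\asymp R$ and
$$
Z'=ikZ+W\overline Z-i(2SW-W^2)\psi .
$$
Take $Y=e^{-ikx}Z$, $q=S^2+W^2$, and $x_0=1$.

In the discrete case, let $Z_n=\psi(n+1)+(W_n-e^{-ik})\psi(n)$. Since
$\Im Z_n=\psi(n)\sin k$ and $|W_n|<1$,
\begin{equation}\label{E:comp}
|Z_n|\asymp R(n)\asymp|\psi(n)|+|\psi(n+1)|.
\end{equation}
Substituting $\psi(n+2)=[2\cos k-V(n+1)]\psi(n+1)-\psi(n)$ and \eqref{E:V} gives
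$$
Z_{n+1}=e^{ik}Z_n+W_n\overline{Z_n}-S_{n+1}(W_n+W_{n+1})\psi(n+1)-W_n^2\psi(n).
$$
With $Y_n=e^{-ikn}Z_n$ and $q_n=S_{n+1}^2+W_n^2+W_{n+1}^2$, this says
$$
Y_{n+1}-Y_n=W_n\,\omega(n)\,\overline{Y_n}+O(q_n|Y_n|).
$$
Define $Y(x)$ by linear interpolation. On $[n,n+1]$ we have
$|Y(x)-Y_n|\lesssim(|W_n|+q_n)|Y_n|$. For large $n$, therefore, $|Y(x)|\asymp|Y_n|$, and
replacing $Y_n$ by $Y(x)$ on the right-hand side costs only $O(q_n|Y(x)|)$.
\end{proof}

\section{Pointwise and Mean-Square Bounds on Solutions}\label{S:3}

This section uses only \eqref{E:W}, \eqref{E:Y}, and two properties of $\omega$. Call $K$
\emph{nonresonant} if we are in the continuum case, or if $\pi/2\notin K$. For such $K$,
the primitive $\int_0^x\omega^2\,dt$ is bounded uniformly in $x$ and $k$; in the discrete
case it is a geometric sum with ratio $e^{-4ik}\neq1$. Secondly, for compactly supported
$f\in L^2$,
\begin{equation}\label{E:planch}
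\int_K\Bigl|\int f\omega\,dt\Bigr|^2dk\le\pi\int|f|^2\,dt .
\end{equation}
This is Plancherel's theorem, applied in the discrete case to the Fourier series with
coefficients $\int_n^{n+1}f$.

\begin{lemma}\label{L:point}
We have $|Y(x)|\gtrsim x^{-1/2}$. If $K$ is nonresonant, then $|Y(x)|\lesssim x^{3/8}$.
\end{lemma}

\begin{proof}
Let $\zeta=\omega\overline Y/Y$, so that $|\zeta|=1$ and $(\log|Y|)'=W\Re\zeta+O(q)$.
By compactness, $|Y(x_0)|\asymp1$. As $|W\Re\zeta|\le tW^2+(\Re\zeta)^2/(4t)$, we obtain
from \eqref{E:W} that
$$
\bigl|\log|Y(x)|\bigr|\le\tfrac14\log x+\tfrac14\int_{x_0}^x(\Re\zeta)^2\,\frac{dt}t+C.
$$
The first claim follows from $(\Re\zeta)^2\le1$.

Since $(\Re\zeta)^2=\frac12+\frac12\Re(\zeta^2)$, the second claim follows if
$\int_{x_0}^x\zeta^2\,dt/t$ is bounded. This integral equals $\int_{x_0}^x\omega^2f\,dt$,
where $f=t^{-1}(\overline Y/Y)^2$ is bounded and
$$
|f'|\lesssim t^{-2}+t^{-1}(|W|+q)\lesssim t^{-2}+W^2+q
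$$
is integrable. As $\omega^2$ has a bounded primitive, an integration by parts completes
the proof.
\end{proof}

We now return this bound to \eqref{E:Y}. All that matters is that $\frac38<\frac12$.

\begin{prop}\label{P:main}
Let $K$ be nonresonant and $x_j=2^jx_0$. Then $\sup_{j\ge0}R(x_j)\in L^2(K,dk)$.
\end{prop}

\begin{proof}
Fix $x\ge x_0$. For $t\in[x,2x]$, let $F(t)=\int_t^{2x}W\omega$. By \eqref{E:planch},
\eqref{E:W}, and the Cauchy--Schwarz inequality,
$$
\|F(t)\|_{L^2(K)}\lesssim x^{-1/2}\qquad\text{and}\qquad\int_x^{2x}(|W|+q)\,dt\lesssim1 .
$$
Integrating \eqref{E:Y} by parts,
$$
Y(2x)-Y(x)=F(x)\overline{Y(x)}+\int_x^{2x}F\,\overline{Y'}\,dt
+O\Bigl(\int_x^{2x}q|Y|\,dt\Bigr).
$$
On $[x,2x]$, Lemma~\ref{L:point} and \eqref{E:Y} give $|Y|\lesssim x^{3/8}$ and
$|Y'|\lesssim x^{3/8}(|W|+q)$. So by Minkowski's inequality,
$$
\|Y(2x)-Y(x)\|_{L^2(K)}\lesssim x^{3/8}\bigl(x^{-1/2}+x^{-1/2}+x^{-1}\bigr)\lesssim x^{-1/8}.
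$$
Therefore $|Y(x_0)|+\sum_j|Y(x_{j+1})-Y(x_j)|$ belongs to $L^2(K)$. This function
dominates every $|Y(x_j)|$.
\end{proof}

\section{Absence of Embedded Singular Spectrum}\label{S:4}

It remains to pass from solutions to spectral measures. Write $H$ for $h_V$ or $H_V$, and
$H^+$ for its Dirichlet restriction to $x>0$. By the last assertion of
Lemma~\ref{L:riccati} and its mirror image, $H$ is limit point at both ends.

We recall what we need from Weyl's theory (\cite[Chapters~2 and~3]{t1},
\cite[Chapter~9]{t2}). A Herglotz function $m$, that is, an analytic self-map of the upper
half-plane, has an associated measure, the vague limit of
$\pi^{-1}\Im m(E+i\varepsilon)\,dE$ as $\varepsilon\downarrow0$. Pointwise convergence of
Herglotz functions implies vague convergence of their measures. For $\Im z>0$, let
$\psi_\pm$ be the solutions at energy $z$ that are square-integrable at $\pm\infty$. Then
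$$
m_\pm=\pm\frac{D\psi_\pm(0)}{\psi_\pm(0)}
\qquad\text{and}\qquad
M=\frac{-1}{m_++m_-}+\frac1{m_+^{-1}+m_-^{-1}}
$$
are Herglotz. If $\mu_+$ is the measure of $m_+$, then $H^+$ is unitarily equivalent to
multiplication by $E$ in $L^2(d\mu_+)$. The measure $\mu$ of $M$ has the same null sets as
the spectral resolution of $H$. Lastly, the Weyl disks shrink to a point: if $x_j\to\infty$
and $\psi_j$ are solutions at energy $z$ with $\Im(\overline{\psi_j}D\psi_j)(x_j)>0$, then
$D\psi_j(0)/\psi_j(0)\to m_+(z)$.

Let $c$ and $s$ be the solutions at energy $z$ with initial data $(1,0)$ and $(0,1)$. Given
positive integers $x_j\to\infty$, set
$$
a_j=[Ds-(W+i)s](x_j),\qquad b_j=[Dc-(W+i)c](x_j),\qquad \rho_j=|a_j|^2+|b_j|^2 .
$$
For real energies, $\rho_j$ is the sum of $R(x_j)^2$ over the two solutions $c$ and $s$.

\begin{lemma}\label{L:weyl}
Suppose that $g=\sup_j\rho_j$ is integrable on an open interval $I\subset\R$. Then
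$$
d\mu\le \frac{2g}\pi\,dE\qquad\text{and}\qquad d\mu_+\ge\frac{dE}{\pi g}\qquad\text{on }I.
$$
\end{lemma}

\begin{proof}
Let $\Im z\ge0$ and $\psi_j=a_jc-b_js$. Since $c\,Ds-s\,Dc\equiv1$, we have
$\psi_j(x_j)=1$ and $D\psi_j(x_j)=W(x_j)+i$. By Green's identity,
$\Im(\overline{\psi_j}D\psi_j)$ is nonincreasing in $x$. It equals $1$ at $x_j$, so its
value at the origin obeys $\Im(-\overline{a_j}b_j)\ge1$. Hence $m_j=-b_j/a_j$ is Herglotz,
continuous up to the real axis, and $\Im m_j\ge|a_j|^{-2}$. That is,
\begin{equation}\label{E:mj}
\frac{1+|m_j|^2}{\Im m_j}\le\rho_j .
\end{equation}
Let $M_j$ be the Herglotz function obtained by putting $m_j$ in place of $m_+$ in $M$. As
$|m_j+m_-|\ge\Im m_j$, \eqref{E:mj} gives
$$
|M_j|=\Bigl|m_j-\frac{1+m_j^2}{m_j+m_-}\Bigr|\le2\rho_j\qquad\text{for }\Im z>0.
$$
Now $\rho_j$ is continuous in $z$, so on $I$ the measure of $M_j$ is at most
$2\pi^{-1}g\,dE$. By \eqref{E:mj}, the measure of $m_j$ is at least $(\pi g)^{-1}dE$ there.
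Since $m_j\to m_+$ and $M_j\to M$ in the upper half-plane, both bounds pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:disc} and~\ref{T:cont}]
The hypotheses are invariant under $V\mapsto-V$, so it suffices to consider $H$. Let $K$ be
nonresonant, and apply Proposition~\ref{P:main} to $c$ and $s$ with a common $x_0$. This
verifies the hypothesis of Lemma~\ref{L:weyl} on the interior of the corresponding energy
interval. Letting $K$ vary, we find that $\mu$ is absolutely continuous on $(0,\infty)$,
respectively on $(-2,0)\cup(0,2)$. We also find that the absolutely continuous part of
$\mu_+$ has positive density almost everywhere on this set.

Next, none of the omitted energies is an eigenvalue. Lemma~\ref{L:riccati} rules out the
edge. In the discrete case, the same lemma for $-V$ rules out $-2$, because $h_{-V}$ is
unitarily equivalent to $-h_V$. At the discrete energy $0$, Lemma~\ref{L:point} and
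\eqref{E:comp} give $\psi(n)^2+\psi(n+1)^2\gtrsim1/n$ for every nontrivial real solution.
Thus $H$ has no singular spectrum on $[0,\infty)$, respectively $[-2,2]$.

Finally, we have shown that $H^+$ has absolutely continuous spectrum of multiplicity one
almost everywhere on this interval. By reflection, so does the Dirichlet restriction $H^-$
to a half-line far to the left. Decoupling these two half-lines changes the resolvent of
$H$ by a finite-rank operator, and the bounded piece between them has discrete spectrum.
Self-adjoint operators whose resolvents differ by a trace class operator have unitarily
equivalent absolutely continuous parts \cite[Theorem~XI.9]{rs}. So the absolutely
continuous part of $H$ is equivalent to that of $H^-\oplus H^+$, and the multiplicity is
two.
\end{proof}

The argument also recovers the half-line theorems of \cite{dk}. Indeed, \eqref{E:mj} gives
$\Im m_j\le\rho_j$, and hence $d\mu_+\le\pi^{-1}g\,dE$. Moving the base point back to the
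end of the half-line only replaces $c$ and $s$ by linear combinations whose coefficients
are continuous in $E$, and this preserves the local integrability of $g$.

\end{document}
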